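\documentclass[a4paper,11pt]{article}
\usepackage{enumerate,amsfonts,amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{proof}{\smallskip\noindent\emph{\textbf{Proof.}}\ }{\hfill$\square$\par\medskip}
\newenvironment{proofof}[1]{\smallskip\noindent\emph{\textbf{Proof of #1.}}\ }{\hfill$\square$\par\medskip}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\L}[1]{\mathbf{L}^{#1}}
\newcommand{\C}[1]{\mathbf{C}^{#1}}
\newcommand{\Cc}[1]{\mathbf{C}_c^{#1}}
\newcommand{\W}[2]{\mathbf{W}^{#1,#2}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\B}{\mathbf{B}^\omega}
\newcommand{\U}{\mathcal{U}}
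\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{{\left\|#1\right\|}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}[1]{\,\mathrm{d}#1}
\newcommand{\hyp}[1]{\textbf{(#1)}}

\begin{document}

\title{Individuals Interacting with a Rough Continuum:\\ Sharp Conditions for Well Posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Colombo and L\'ecureux-Mercier proved that a multidimensional scalar conservation law, coupled through averages with ordinary differential equations, is well posed for initial densities of bounded variation. We determine how far this assumption can be relaxed. Solutions exist for all integrable densities with values in $[0,R]$. When the average is a smooth convolution, they are always unique in one space dimension. In higher dimensions, uniqueness holds for all data with $\L1$ modulus of continuity $\omega$ if and only if $\int_0^1 (h^2\omega(h))^{-1/3}\d h=+\infty$. For general averages, the necessary and sufficient condition is $\int_0^1 (h\,\omega(h))^{-1/2}\d h=+\infty$ in every dimension. Each uniqueness result comes with a stability estimate.
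\end{abstract}

\section{Introduction}

A piper leading rats, dogs guarding sheep and a predator attacking a flock are the examples that led Colombo and L\'ecureux-Mercier~\cite{CLM} to the system
\begin{equation}\label{eq:P}
\left\{\begin{array}{l}
\partial_t\rho+\div_x f\left(t,x,\rho,p(t)\right)=0\\
\dot p=\phi\left(t,p,(A\rho(t))(p)\right)\\
\rho(0)=\bar\rho\,,\quad p(0)=\bar p
\end{array}\right.
\qquad
\begin{array}{l}
x\in\RR^N\\ \rho\in[0,R]\\ p\in\RR^{N_p}.
\end{array}
\end{equation}
Here $\rho$ is the density of the group and $p$ is the state of the individuals, who perceive the group through an average $A\rho$, typically a convolution $\rho*\eta$. By~\cite[Theorem~2.2]{CLM}, this problem is well posed for $\bar\rho\in\L1\cap\BV$. Yet neither equation, taken alone, needs any regularity of the density: Kru\v zkov's theory~\cite{Kr} covers all bounded data, and $A$ acts on all of $\L1$. One would like to know whether the coupled problem is well posed without the $\BV$ assumption and, if not, what should replace it.

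The total variation enters through the estimates on the dependence of entropy solutions on the flux~\cite{CMR,KR03,MRS}. It is therefore also assumed finite in the extension of~\eqref{eq:P} to several populations~\cite{BCGM}, and in the recent uniqueness theorems for nonlocal equations with nonlinear mobility~\cite{CdC,MRS}. Outside $\BV$, existence is known for some related nonlinear models~\cite{BJ,PD}, and uniqueness is known for nonlocal equations whose flux is linear in the local density, see for instance~\cite{CDKP}. We are not aware of earlier results, positive or negative, on uniqueness for~\eqref{eq:P} with a nonlinear flux and data outside $\BV$.

We prove that solutions exist for every integrable datum, and we identify exactly the moduli $\omega$ for which the bound $\norm{\bar\rho(\cdot+h)-\bar\rho}_{\L1}\le C\omega(|h|)$ guarantees uniqueness:
\begin{center}
\renewcommand{\arraystretch}{1.4}
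\begin{tabular}{llll}
average & dimension & sharp condition & $\omega(h)\simeq h\log^\beta(1/h)$\\ \hline
general, as in~\cite{CLM} & $N\ge1$ & $\int_0^1(h\,\omega(h))^{-1/2}\d h=+\infty$ & $\beta\le2$\\
$\rho*\eta$, $\eta\in\Cc1$ & $N\ge2$ & $\int_0^1(h^2\omega(h))^{-1/3}\d h=+\infty$ & $\beta\le3$\\
$\rho*\eta$, $\eta\in\Cc1$ & $N=1$ & none & any $\beta$
\end{tabular}
\end{center}
In particular, regularity cannot simply be dropped. There is a planar system with $\C\infty$ coefficients and kernel whose solution map, defined on $\BV$ in~\cite{CLM}, has no continuous extension to $\L1$. For $N\ge 3$, uniqueness may fail even for a datum that is H\"older continuous with every exponent below $1$.

The exponents $1/2$ and $1/3$ count the time integrations in the feedback between the two equations. An error in $p$ displaces the continuum by its time integral $X$, and this changes $\rho$ by $\omega(X)$ in $\L1$. That change acts on $\dot p$ at once for a general average, but only after one more integration for a smooth one. So $X$ behaves like a solution to $X^{(k)}=\omega(X)$, with $k=2$ or $k=3$. The uniqueness criterion for this scalar equation is a known generalization of Osgood's, see Gripenberg~\cite{Gr} and Mydlarczyk~\cite{My}. A second order structure was exploited in a similar spirit for the Vlasov--Poisson system in~\cite{CISS,Mi}.

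Section~\ref{sec:Res} contains the assumptions and the general theorems. Section~\ref{sec:Appl} applies them and presents the counterexamples. The proofs are collected in Section~\ref{sec:Tech}.

\section{Notation and Analytical Results}\label{sec:Res}

Fix $R>0$ and an arbitrary $T>0$, and set $I=[0,T]$ and $\U=\L1(\RR^N;[0,R])$. Balls are closed, $|\cdot|$ is the Euclidean or the operator norm, and $e_1,\dots,e_N$ is the canonical basis. A \emph{modulus} is a continuous, concave, nondecreasing map $\omega\colon\RR^+\to\RR^+$ with $\omega(0)=0$ and $\omega(h)\ge h$. The last requirement is a normalization, obtained by adding $h$ to $\omega(h)$. Recall that $\omega(ch)\le\max\{1,c\}\,\omega(h)$. Define
\[
[\rho]_\omega=\sup_{h\ne0}\frac{\norm{\rho(\cdot+h)-\rho}_{\L1}}{\omega(|h|)}\,,
\qquad
\B=\left\{\rho\in\U\colon[\rho]_\omega<+\infty\right\}.
\]
Every element of $\U$ lies in some $\B$, and $\B=\U\cap\BV$ when $\omega(h)=h$. For $k\in\{2,3\}$, let
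\[
\Phi_k(s)=\int_1^s\frac{\mathrm{d}h}{\left(h^{k-1}\,\omega(h)\right)^{1/k}}
\]
and consider the condition
\begin{description}
\item[(O$_k$)] $\Phi_k(s)\to-\infty$ as $s\to0^+$.
\end{description}
Under this condition, $\Phi_k$ is an increasing bijection from $\left]0,+\infty\right[$ onto $\RR$.

\medskip\noindent\textbf{Flow of the continuum:} existence only requires the first of the next two assumptions.
\begin{description}
\item[(f)] The map $f\colon I\times\RR^N\times[0,R]\times\RR^{N_p}\to\RR^N$ is measurable in $t$, and
\begin{enumerate}[\bf(f.1)]
\item for every $t$, $f$ and $\nabla_xf$ are continuous in $(x,\rho,p)$;
\item $f$ vanishes for $\rho=0$ and for $\rho=R$;
\item for every ball $K\subset\RR^{N_p}$ there is an $L$ such that, for every $t$, the distributional derivatives $\partial_\rho f$, $\nabla_x\partial_\rho f$, $\nabla_p\partial_\rho f$ are bounded by $L$ on $\RR^N\times[0,R]\times K$.
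\end{enumerate}
\item[(f$_\omega$)] For every ball $K$ and every $M>0$ there is a $C_f\in\L1(I;\RR^+)$ such that
\[
\int_{\RR^N}\left|(\div_xf)(t,x+h,w(x),p)-(\div_xf)(t,x,w(x),q)\right|\d x\le C_f(t)\,\omega\left(|h|+|p-q|\right)
\]
for a.e.~$t$, all $h\in\RR^N$, all $p,q\in K$ and all $w\in\U$ with $\norm{w}_{\L1}\le M$.
\end{description}
The assumptions of~\cite{CLM} imply~\hyp{f}, and also~\hyp{f$_\omega$} for every modulus. (In their condition~(f.7) we take the supremum in $\rho$ inside the integral, which is how it is used in~\cite[Lemma~2.3]{CLM}.) Both assumptions also hold for $f=g(\rho)V(x,p)$, with $g$ Lipschitz continuous, $g(0)=g(R)=0$ and $V\in\W2\infty$, without any decay in $x$.

\medskip\noindent\textbf{Speed of the individuals:} the basic assumption on the average is that of~\cite{CLM}.
\begin{description}
\item[(A)] $A\colon\L1(\RR^N;\RR)\to\W1\infty(\RR^{N_p};\RR^{N_r})$ is linear, with norm at most $C_A$.
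\item[($\boldsymbol\phi$)] The map $\phi\colon I\times\RR^{N_p}\times\RR^{N_r}\to\RR^{N_p}$ is measurable in $t$ and, for a $C_\phi\in\L1(I;\RR^+)$,
\[
|\phi(t,0,0)|\le C_\phi(t)\,,\qquad|\phi(t,p,r)-\phi(t,p',r')|\le C_\phi(t)\left(|p-p'|+|r-r'|\right).
\]
\end{description}
Some results use one of the following additional properties.
\begin{description}
\item[(A$_{\rm Lip}$)] $(A\rho)(p)=\int a(p,x)\rho(x)\d x$, with $\norm{a(p,\cdot)}_{\W1\infty}\le C_A$ for all $p$.
\item[(A$_{\rm BV}$)] $N=1$ and $(A\rho)(p)=\int a(p,x)\rho(x)\d x$, with $\norm{a(p,\cdot)}_{\L\infty}+\mathrm{TV}\left(a(p,\cdot)\right)\le C_A$ for all $p$.
\end{description}
Convolutions with $\Cc1$ kernels satisfy~\hyp{A}, \hyp{A$_{\rm Lip}$} and, if $N=1$, \hyp{A$_{\rm BV}$}.

\medskip

We call $u\in\C0(I;\U)$ a Kru\v zkov solution with flux $F=F(t,x,u)$ if, for every $\kappa\in[0,R]$ and in the sense of distributions,
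\begin{equation}\label{eq:ent}
\partial_t|u-\kappa|+\div_x\big[\sgn(u-\kappa)\left(F(t,x,u)-F(t,x,\kappa)\right)\big]+\sgn(u-\kappa)\,(\div_xF)(t,x,\kappa)\le0\,.
\end{equation}

\begin{definition}\label{def:sol}
A solution to~\eqref{eq:P} with datum $(\bar\rho,\bar p)\in\U\times\RR^{N_p}$ is a pair $\rho\in\C0(I;\U)$, $p\in\W11(I;\RR^{N_p})$ attaining this datum, such that $\rho$ is a Kru\v zkov solution with flux $f(t,x,\rho,p(t))$ and $p$ satisfies the ordinary differential equation almost everywhere.
\end{definition}

This is the notion of solution in~\cite{CLM}, applied to a larger set of data.

\begin{theorem}\label{thm:ex}
Assume~\hyp{f}, \hyp{A} and~\hyp{$\boldsymbol\phi$}. Then~\eqref{eq:P} has a solution on $I$ for every datum in $\U\times\RR^{N_p}$. If a sequence of data converges in $\U\times\RR^{N_p}$, any sequence of corresponding solutions has a subsequence that converges in $\C0(I;\U\times\RR^{N_p})$ to a solution with the limit datum.
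\end{theorem}

To state the stability estimates, consider two problems $(f_i,\phi_i,A_i,\bar\rho_i,\bar p_i)$, $i=1,2$, with $\bar\rho_i\in\U$, that satisfy~\hyp{f}, \hyp{A}, \hyp{$\boldsymbol\phi$} with the same constants. Let $M$ bound $\norm{\bar\rho_i}_{\L1}$ and $|\bar p_i|$. The $p$ components of all solutions stay in the ball $K$ centered at $0$ with radius $(1+M+C_AM)\exp\norm{C_\phi}_{\L1}$, see~\eqref{eq:apriori}. Set
\begin{align*}
\Delta_0&=|\bar p_1-\bar p_2|+\norm{A_1-A_2}_{\mathcal L(\L1,\L\infty)}+\int_0^T\sup_{p\in K,\ |r|\le C_AM}|(\phi_1-\phi_2)(t,p,r)|\d t\,,\\
\Delta&=\Delta_0+\norm{\bar\rho_1-\bar\rho_2}_{\L1}+\int_0^T\norm{\partial_\rho(f_1-f_2)(t)}_{\L\infty(\RR^N\times[0,R]\times K)}\d t\\
&\qquad+\int_0^T\sup_{p\in K,\ w\in\U,\ \norm w_{\L1}\le M}\ \int_{\RR^N}\left|\left(\div_x(f_1-f_2)\right)(t,x,w(x),p)\right|\d x\d t\,.
\end{align*}
Below, $C$ denotes constants that depend only on $T$, $R$, $M$, the dimensions and the constants in the assumptions.

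\begin{theorem}\label{thm:main}
Let $\omega$ be a modulus and $k\in\{2,3\}$. Assume~\hyp{f}, \hyp{f$_\omega$}, \hyp{A}, \hyp{$\boldsymbol\phi$} and~\hyp{O$_k$}. If $k=3$, assume also~\hyp{A$_{\rm Lip}$}. Then, for every $\bar\rho\in\B$ and $\bar p\in\RR^{N_p}$, problem~\eqref{eq:P} has exactly one solution.

Moreover, if the first of the two problems above satisfies these assumptions and $[\bar\rho_1]_\omega\le M$, then its solution $(\rho_1,p_1)$ and any solution $(\rho_2,p_2)$ to the second problem satisfy, for all $t\in I$,
\begin{equation}\label{eq:stab}
\norm{(\rho_1-\rho_2)(t)}_{\L1}+|(p_1-p_2)(t)|\le C\,\omega\left(\Phi_k^{-1}\left(\Phi_k(\Delta)+C\right)\right).
\end{equation}
The right hand side tends to $0$ with $\Delta$, and is understood to be $0$ if $\Delta=0$.
\end{theorem}

No regularity is required of $\bar\rho_2$. For $\omega(h)=h$ the bound is $C\Delta$, the Lipschitz dependence found in~\cite{CLM}; we do not track the behavior of the constant as $t\to0$. If $\omega(h)\simeq h\log^\beta(1/h)$ near $0$, then for small $\Delta$ the bound is at most $\Delta\exp(C\log^{\beta/k}(1/\Delta))$ when $0<\beta<k$, and at most a positive power of $\Delta$ when $\beta=k$.

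Neither~\hyp{O$_2$} nor~\hyp{O$_3$} can be weakened.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be any modulus. In each of the following cases there are $f$ and $\phi$ of class $\C\infty$, with $f$ independent of $x$, and an operator $A$, satisfying~\hyp{f}, \hyp{f$_\omega$}, \hyp{$\boldsymbol\phi$}, \hyp{A}, such that~\eqref{eq:P} has uncountably many solutions for $\bar p=0$ and a compactly supported $\bar\rho\in\B$.
\begin{enumerate}[(i)]
\item $N\ge1$ and~\hyp{O$_2$} fails.
\item $N\ge2$ and~\hyp{O$_3$} fails. Here $A\rho=\rho*\eta$ with $\eta\in\Cc\infty$.
\item $N\ge3$ and~\hyp{O$_3$} fails. Here $A\rho=\rho*\eta$ with $\eta\in\Cc\infty$ and, in addition, $\bar\rho$ is continuous, with $\sup_{x\ne y}|\bar\rho(x)-\bar\rho(y)|/\omega(|x-y|)<+\infty$.
\end{enumerate}
\end{theorem}

The restriction $N\ge2$ in~(ii) is necessary. For $w\in\L1(\RR;\RR)$, let $\norm w_\flat=\sup_{y<z}\left|\int_y^zw\d x\right|$.

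\begin{theorem}\label{thm:1D}
Let $N=1$ and assume~\hyp{f}, \hyp{A}, \hyp{A$_{\rm BV}$} and~\hyp{$\boldsymbol\phi$}. Then~\eqref{eq:P} has exactly one solution for every datum in $\U\times\RR^{N_p}$, and this solution depends continuously on the datum in $\C0(I;\U\times\RR^{N_p})$. For two such problems and all $t\in I$,
\[
\norm{(\rho_1-\rho_2)(t)}_\flat+|(p_1-p_2)(t)|\le C\Big(\Delta_0+\norm{\bar\rho_1-\bar\rho_2}_\flat+\int_0^T\norm{(f_1-f_2)(s)}_{\L\infty(\RR\times[0,R]\times K)}\d s\Big).
\]
\end{theorem}

The positive results rest on two lemmas. The first concerns the conservation law alone. Let $\mathcal F_L$ be the set of fluxes $F\colon I\times\RR^N\times[0,R]\to\RR^N$ that are measurable in $t$, are $\C1$ in $x$, vanish for $u=0$ and $u=R$, and for which $F$ and $\nabla_xF$ are $L$--Lipschitz in $u$. We say that $F_n\to F$ in $\mathcal F_L$ if, for every $r>0$,
\[
\int_0^T\sup_{|x|\le r,\ u\in[0,R]}\left(|F_n-F|+|\div_x(F_n-F)|\right)(t,x,u)\d t\to0\,.
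\]

\begin{lemma}\label{lem:pde}
For $F\in\mathcal F_L$ and $\bar u\in\U$ there is a unique Kru\v zkov solution $u$ with flux $F$ and datum $\bar u$. Its mass is constant, and the map $(F,\bar u)\mapsto u$ is sequentially continuous from $\mathcal F_L\times\U$ to $\C0(I;\U)$. Let $v$ correspond to $(G,\bar v)\in\mathcal F_L\times\U$, and set $H=F-G$.
\begin{enumerate}[(a)]
\item Assume that $[\bar u]_\omega\le M$ and that, for a $C_f\in\L1(I;\RR^+)$, a.e.~$t$, all $h$ and $w\in\{u(t),v(t)\}$,
\[
\int|(\div_xF)(t,y+h,w(y))-(\div_xF)(t,y,w(y))|\d y\le C_f(t)\,\omega(|h|)\,.
\]
Then, with $\delta(s)=\norm{\partial_uH(s)}_{\L\infty}$ and $d(s)=\int|(\div_xH)(s,y,v(s,y))|\d y$,
\begin{equation}\label{eq:L1}
\norm{(u-v)(t)}_{\L1}\le C\left(\norm{\bar u-\bar v}_{\L1}+\omega\Big(\int_0^t\delta(s)\d s\Big)+\int_0^td(s)\d s\right).
\end{equation}
\item If $N=1$, then with no further assumption
\begin{equation}\label{eq:flat}
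\norm{(u-v)(t)}_\flat\le\norm{\bar u-\bar v}_\flat+2\int_0^t\norm{H(s)}_{\L\infty}\d s\,.
\end{equation}
\end{enumerate}
\end{lemma}

The second lemma is a quantitative form of the criterion in~\cite{Gr,My}.

\begin{lemma}\label{lem:osg}
Let $\omega$ be a modulus, $k\in\{2,3\}$ and $a>0$. If $X\colon[0,\tau_*]\to\left]0,+\infty\right[$ is continuous and
\[
X(\tau)\le a+\int_0^\tau\frac{(\tau-s)^{k-1}}{(k-1)!}\,\omega\left(X(s)\right)\d s
\qquad\mbox{for all }\tau\,,
\]
then $\Phi_k\left(X(\tau)\right)\le\Phi_k(a)+3\tau$.
\end{lemma}

We close with two consequences. The first shows that non uniqueness is exceptional. The second extends~\cite[Corollary~2.5]{CLM}.

\begin{corollary}\label{cor}
\begin{enumerate}[(a)]
\item Let $f$, $A$, $\phi$ be as in Theorem~\ref{thm:main}. The data for which~\eqref{eq:P} has a unique solution form a dense $G_\delta$ subset of $\U\times\RR^{N_p}$.
\item For initial densities supported in a fixed compact set, theorems~\ref{thm:ex}, \ref{thm:main} and~\ref{thm:1D} remain valid if the assumptions on the flux are replaced by the following: $f$ is $\C2$, it satisfies~\hyp{f.2}, and $\partial_\rho f$ is bounded on $I\times\RR^N\times[0,R]\times K$ for every ball $K$.
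\end{enumerate}
\end{corollary}

\section{Applications and Counterexamples}\label{sec:Appl}

We first return to the models in~\cite{CLM}. We then describe three systems, one for each case of Theorem~\ref{thm:sharp}. In these systems
\[
R=1\,,\qquad g(\rho)=\rho\,(1-\rho)\,,\qquad N_r=1\,,
\]
and $\sigma\in\C\infty(\RR;\RR)$ is a fixed odd function equal to $1/2$ on $\left[1,+\infty\right[$. After truncating $\phi$ for large $|r|$, which does not affect the solutions constructed, the three systems satisfy all the hypotheses that~\cite[Theorem~2.2]{CLM} places on $f$, $\phi$ and $A$.

\subsection{The Piper, the Dogs and the Predator}

In the three models of~\cite[Section~3]{CLM}, the average is a convolution with a $\Cc1$ kernel, evaluated at the positions of the individuals. So~\hyp{A} and~\hyp{A$_{\rm Lip}$} hold. The fluxes of the piper and of the dogs fall under Corollary~\ref{cor}(b) when the velocity fields are bounded. The flux of the predator model satisfies~\hyp{f} and~\hyp{f$_\omega$}, because $z\mapsto z\,e^{-c|z|}$ is in $\W2\infty$ for $c>0$.

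These models thus have solutions for every compactly supported $\bar\rho\in\U$. The solution is unique, and is H\"older stable, as soon as $\norm{\bar\rho(\cdot+h)-\bar\rho}_{\L1}=O(|h|\log^3(1/|h|))$ as $h\to0$. For instance, the herd may initially fill infinitely many separate stripes of unit length and of widths $\exp(-j^{1/3})$, $j\ge1$.

\subsection{A Rough Average}

Here the individual measures the mass that has left the region initially occupied, and pushes the continuum accordingly. Let $N\ge1$, $N_p=1$, $T=1$ and, for a measurable $S\subset[0,2]$,
\begin{equation}\label{eq:ex1}
f=g(\rho)\,p\,e_1\,,\qquad\phi=r\,,\qquad(A\rho)(p)=\int_{\{x_1\notin S\}}\rho\d x\,,\qquad\bar\rho=\one_{S\times[0,1]^{N-1}}\,.
\end{equation}

\begin{proposition}\label{prop:1}
If~\hyp{O$_2$} fails, there is an $S$ such that $\bar\rho\in\B$ and~\eqref{eq:P}--\eqref{eq:ex1} has uncountably many solutions with $\bar p=0$. The solution map, defined on $\BV$ data, has no continuous extension to $(\bar\rho,0)$.
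\end{proposition}

\subsection{A Smooth Average}

Let $N_p=N\ge2$ and $T=1$. Fix $\eta\in\Cc\infty(\RR^N;\RR)$ with $\eta(z)=-\sigma(z_2)$ on $[-6,6]^N$, and set
\begin{equation}\label{eq:ex2}
f=g(\rho)\,(p_1e_1+e_2)\,,\qquad\phi=r\,e_1\,,\qquad A\rho=\rho*\eta\,,\qquad\bar\rho=\one_{S\times[-3,3]\times[0,1]^{N-2}}\,,
\end{equation}
where $p_1$ is the first component of $p$. The system is now fixed, and only the datum depends on $\omega$. The continuum stands in congested lanes parallel to $e_2$ and, away from their ends, cannot advance. A sideways push spreads the lanes and creates intermediate densities, which do advance. The individual senses this flow and pushes harder. If there are enough thin lanes, the process can start by itself at any time.

\begin{proposition}\label{prop:2}
If~\hyp{O$_3$} fails, there is an $S\subset[0,2]$ such that $\bar\rho\in\B$ and~\eqref{eq:P}--\eqref{eq:ex2} has uncountably many solutions with $\bar p=0$. The solution map, defined on $\BV$ data, has no continuous extension to $(\bar\rho,0)$.
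\end{proposition}

\subsection{A Continuous Datum}

With a third direction available, the lanes can be created from a continuous density by compression. Let $N_p=N\ge3$ and $T=3$. Fix $b\in\Cc\infty(\left]0,1\right[;[0,1])$ with $\int b=1/2$, and $\tilde b\in\C\infty(\RR;[0,1])$ with $\tilde b=0$ on $[0,1]$ and $\tilde b=1$ on $[2,3]$. Set
\begin{equation}\label{eq:ex3}
f=g(\rho)\left(p_1e_1+e_2-b(t)\,e_3\right),\qquad\phi=c_0\,\tilde b(t)\,(r-r_0)\,e_1\,,\qquad A\rho=\rho*\eta\,.
\end{equation}

\begin{proposition}\label{prop:3}
If~\hyp{O$_3$} fails, there are $\eta\in\Cc\infty(\RR^N;\RR)$, constants $c_0,r_0$ and a compactly supported $\bar\rho\in\U$ with $\sup_{x\ne y}|\bar\rho(x)-\bar\rho(y)|/\omega(|x-y|)<+\infty$, such that~\eqref{eq:P}--\eqref{eq:ex3} has uncountably many solutions with $\bar p=0$.
\end{proposition}

Hence, for $N\ge3$, the threshold~\hyp{O$_3$} does not improve if the modulus of the datum is measured in $\L q$ for some $q\in\left]1,\infty\right]$. We do not know whether the same holds for $N=2$.

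\section{Technical Details}\label{sec:Tech}

We use two classical facts from~\cite{Kr}.
\begin{description}
\item[(K1)] Let a smooth flux have bounded derivatives and vanish for $u=0$ and $u=R$, and let the datum be in $\Cc\infty(\RR^N;[0,R])$. Then the viscous approximations are classical solutions with values in $[0,R]$, and they converge in $\C0(I;\L1_{\rm loc})$ to an entropy solution.
\item[(K2)] For a $\C2$ flux with $|\partial_uF|\le L$, the $\L1$ distance between two bounded entropy solutions on the ball $B(x,r)$ at time $t$ is at most the $\L1$ distance between their data on $B(x,r+Lt)$.
\end{description}
By~\hyp{K2}, the solution in~\hyp{K1} has compact support, so it lies in $\C0(I;\U)$.

\subsection{Proofs of the Lemmas}

\begin{proofof}{Lemma~\ref{lem:pde}}
We write $\div F$ for $\div_xF$, computed at fixed $u$.

\smallskip\noindent\textbf{1.~Mass and Tails.}
Inequality~\eqref{eq:ent} with $\kappa=0$ and $\kappa=R$ shows that a Kru\v zkov solution is a weak solution. Since $|F(t,x,u)|\le Lu$, bounded Lipschitz test functions are allowed. The test function $1$ gives the conservation of mass. Nondecreasing functions of $|x|-Lt$ give
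\begin{equation}\label{eq:tail}
\int_{|x|>r+Lt}u(t,x)\d x\le\int_{|x|>r}\bar u(x)\d x\,.
\end{equation}

\noindent\textbf{2.~Doubling of Variables.}
We use Kru\v zkov's method and, following Kuznetsov~\cite{Ku}, keep the space scale positive. Let $u,v$ be Kru\v zkov solutions with fluxes $F,G\in\mathcal F_L$. Set
\[
q_F(t,x,\alpha,\beta)=F(t,x,\max\{\alpha,\beta\})-F(t,x,\min\{\alpha,\beta\})\,,
\]
and define $q_G$ likewise. With $u=u(t,x)$ and $v=v(t,y)$, we claim that in the sense of distributions in $(t,x,y)$
\begin{equation}\label{eq:double}
\partial_t|u-v|+\div_x\left[q_F(t,x,u,v)\right]+\div_y\left[q_G(t,y,u,v)\right]\le\left|\div F(t,x,v)-\div G(t,y,u)\right|.
\end{equation}
Indeed, write~\eqref{eq:ent} for $u(t,x)$ with $\kappa=v(s,y)$, and for $v(s,y)$ with $\kappa=u(t,x)$. Test both with $\psi(t,x,y)\ge0$ times a mollifier in $t-s$, add them, and bound the sum of the two zero order terms by its absolute value. The maps $q_F$, $q_G$, $\div F$, $\div G$ are uniformly Lipschitz in the densities, and $u,v\in\C0(I;\L1)$. So, up to errors that vanish as the mollifier concentrates, we may replace $v(s,y)$ by $v(t,y)$ in $q_F$ and $\div F$, and $u(t,x)$ by $u(s,x)$ in $q_G$ and $\div G$. The continuity of time translations in $\L1_{\rm loc}$ then gives~\eqref{eq:double}.

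Fix $\epsilon>0$. Let $\epsilon_t=\epsilon\,e^{-Lt}$ and $\theta_t(z)=c_N\,\epsilon_t^{-N}e^{-|z|/\epsilon_t}$, with $c_N$ such that $\int\theta_t=1$. Then
\begin{equation}\label{eq:theta}
|\nabla\theta_t|=\frac{\theta_t}{\epsilon_t}\,,\qquad
\partial_t\theta_t=\Big(NL-\frac{L|z|}{\epsilon_t}\Big)\theta_t\,,\qquad
\int|z|\,\theta_t(z)\d z=N\epsilon_t\,.
\end{equation}
Define $Q_{u,v}(t)=\iint|u(t,x)-v(t,y)|\,\theta_t(x-y)\d x\d y$. By the triangle inequality,
\begin{equation}\label{eq:tri}
\norm{(u-v)(t)}_{\L1}\le Q_{u,v}(t)+Q_{u,u}(t)\,.
\end{equation}
The functions $|u-v|$, $q_F$, $q_G$ and the right hand side of~\eqref{eq:double} are bounded by a multiple of $u+v$. By a cutoff argument we may therefore test~\eqref{eq:double} with $\theta_t(x-y)$. With $H=F-G$, we have
\begin{align*}
|q_F(t,x,u,v)-q_G(t,y,u,v)|&\le L\,|x-y|\,|u-v|+|H(t,y,u)-H(t,y,v)|\,,\\
|\div F(t,x,v)-\div G(t,y,u)|&\le|\div F(t,x,v)-\div F(t,y,v)|+|\div H(t,y,v)|+NL\,|u-v|\,.
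\end{align*}
The term containing $L|x-y|$ cancels against the negative term in $\partial_t\theta_t$. We obtain
\begin{equation}\label{eq:Q}
Q_{u,v}(t)\le Q_{u,v}(0)+\int_0^t\left(2NL\,Q_{u,v}+E_1+E_2+E_3\right)(s)\d s\,,
\end{equation}
where, with $u=u(s,x)$ and $v=v(s,y)$,
\begin{align*}
E_1(s)&=\frac1{\epsilon_s}\iint|H(s,y,u)-H(s,y,v)|\,\theta_s(x-y)\d x\d y\,,\\
E_2(s)&=\iint|\div H(s,y,v)|\,\theta_s(x-y)\d x\d y\,,\\
E_3(s)&=\iint|\div F(s,x,v)-\div F(s,y,v)|\,\theta_s(x-y)\d x\d y\,.
\end{align*}

\noindent\textbf{3.~Convergence.}
Let $F_n\to F$ in $\mathcal F_L$, and let $u_n$ be Kru\v zkov solutions with fluxes $F_n$ and data $\bar u_n\to\bar u$ in $\L1$. We show that $u_n$ converges in $\C0(I;\U)$ to a Kru\v zkov solution with flux $F$. By~\eqref{eq:tail},
\begin{equation}\label{eq:tight}
\lim_{r\to+\infty}\ \sup_{n,t}\int_{|x|>r}u_n(t,x)\d x=0\,.
\end{equation}
Apply~\eqref{eq:Q} to $u_n$ and $u_m$, with $\epsilon$ fixed. The integrands in $E_1,E_2,E_3$ are bounded by a multiple of $(u_n(s,x)+u_m(s,y))\,\theta_s(x-y)$. By~\eqref{eq:tight}, their integrals outside $\{|x|\le r,\ |y|\le r\}$ are small for large $r$, uniformly in $n,m,s$. On that set, after integration in time, the contributions to $E_1$ and $E_2$ vanish as $n,m\to\infty$, and so does the error made in replacing $F_n$ by $F$ in $E_3$. By Gr\"onwall's lemma, $\limsup_{n,m\to\infty}\sup_IQ_{u_n,u_m}$ is at most $e^{2NLT}$ times
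\begin{multline*}
\iint|\bar u(x)-\bar u(y)|\,\theta_0(x-y)\d x\d y\\
+\sup_m\int_0^T\!\!\iint|\div F(s,x,u_m(s,y))-\div F(s,y,u_m(s,y))|\,\theta_s(x-y)\d x\d y\d s\,.
\end{multline*}
Both terms vanish as $\epsilon\to0$. For the second one, use~\eqref{eq:tight} and $|\div F(s,x,u)|\le NLu$ where $|y|>r$, and use the local uniform continuity of $\div F(s,\cdot,\cdot)$ and dominated convergence where $|y|\le r$. The bound includes the pairs with $n=m$, so by~\eqref{eq:tri} $u_n$ is a Cauchy sequence in $\C0(I;\U)$.

Its limit $u$ satisfies~\eqref{eq:ent} for $\kappa=0$, for $\kappa=R$, and for every $\kappa$ such that $\{u=\kappa\}$ is negligible. For the remaining countably many $\kappa$, average the limits of~\eqref{eq:ent} from above and from below.

\smallskip\noindent\textbf{4.~Well Posedness.}
Uniqueness follows by applying Step~3 to a sequence that alternates between two solutions with the same flux and datum. Step~3 then also gives the continuous dependence. For existence, extend $F$ to be odd and $2R$--periodic in $u$, and zero for $t\notin I$. The extension is also odd about $u=R$. Mollify it in $(t,x,u)$ with a nonnegative product kernel that is even in $u$. This gives smooth fluxes $F_n\in\mathcal F_L$ with bounded derivatives, and $F_n\to F$ in $\mathcal F_L$. Approximate $\bar u$ by data in $\Cc\infty(\RR^N;[0,R])$, and use~\hyp{K1} and Step~3.

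\smallskip\noindent\textbf{5.~Proof of~(a).}
Fix $t$ and $\epsilon>\int_0^t\delta$. By Jensen's inequality and~\eqref{eq:theta}, $\int\omega(|z|)\,\theta_s(z)\d z\le N\omega(\epsilon)$. Hence
\[
Q_{u,v}(0)\le\norm{\bar u-\bar v}_{\L1}+MN\omega(\epsilon)\,,\quad
E_1\le e^{LT}\,\frac\delta\epsilon\,Q_{u,v}\,,\quad E_2=d\,,\quad E_3\le N\,C_f\,\omega(\epsilon)\,.
\]
Gr\"onwall's lemma applied to~\eqref{eq:Q} on $[0,t]$ gives
\[
Q_{u,v}(t)\le\exp\left(2NLT+e^{LT}\right)\Big(\norm{\bar u-\bar v}_{\L1}+N\left(M+\norm{C_f}_{\L1}\right)\omega(\epsilon)+\int_0^td(s)\d s\Big).
\]
The same bound holds for $Q_{u,u}(t)$, which corresponds to $H=0$ and $\bar v=\bar u$. Use~\eqref{eq:tri} and let $\epsilon$ decrease to $\int_0^t\delta$.

\smallskip\noindent\textbf{6.~Proof of~(b).}
We use the classical passage to the Hamilton--Jacobi equation for the primitive, see for instance~\cite{KR02}. Regularize $F$ and $G$ as in Step~4 with the same kernel. Then $\norm{(F_n-G_n)(s)}_{\L\infty}$ is bounded by the time mollification of $\norm{H(s)}_{\L\infty}$. It is thus enough to prove~\eqref{eq:flat} for smooth fluxes and data and, by~\hyp{K1}, for the approximations $u,v$ with viscosity $\epsilon>0$.

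Let $U$ satisfy $\partial_xU=u$ and $\partial_tU=\epsilon\,\partial_xu-F(t,x,u)$, and define $V$ likewise from $v$ and $G$. The function $Z=U-V$ grows at most linearly in $x$, is bounded at $t=0$, and solves
\[
\partial_tZ+\beta\,\partial_xZ-\epsilon\,\partial^2_xZ=-H(t,x,v)\,,\qquad\beta=\int_0^1\partial_uF\left(t,x,v+s(u-v)\right)\d s\,,
\]
with $|\beta|\le L$. By the maximum principle, each of $\sup Z(t)$ and $-\inf Z(t)$ exceeds its initial value by at most $\int_0^t\norm{H(s)}_{\L\infty}\d s$. Since $\norm{(u-v)(t)}_\flat=\sup Z(t)-\inf Z(t)$, this gives~\eqref{eq:flat}.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:osg}}
Let $Y(\tau)$ be the right hand side of the assumed inequality, and set $Y=a$ for $\tau<0$. Then $Y$ is positive, nondecreasing and locally in $\W k\infty$. Fix $\tau>0$ and let $m=\omega(Y(\tau))$. Since $X\le Y$, we have $0\le Y^{(k)}\le m$ a.e.~on $\left]-\infty,\tau\right]$. For every $s>0$, Taylor's formula gives
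\begin{align*}
k=2\colon\quad&Y'(\tau)\le\frac{Y(\tau)-Y(\tau-s)}s+\frac{ms}2\le\frac{Y(\tau)}s+\frac{ms}2\,,\\
k=3\colon\quad&Y'(\tau)\le\frac{3Y(\tau)-4Y(\tau-s)+Y(\tau-2s)}{2s}+ms^2\le\frac{3Y(\tau)}{2s}+ms^2\,.
\end{align*}
The choice $s=(Y(\tau)/m)^{1/k}$ yields $Y'\le3\left(Y^{k-1}\omega(Y)\right)^{1/k}$, that is $(\Phi_k\circ Y)'\le3$. Integrate and use $X\le Y$.
\end{proofof}

\subsection{Existence, Uniqueness and Stability}

\begin{proofof}{Theorem~\ref{thm:ex}}
Let $\norm{\bar\rho}_{\L1}\le M$. For a density $\rho$ of mass at most $M$ we have $|\phi(t,p,(A\rho)(p))|\le C_\phi(t)\,(1+C_AM+|p|)$. Since mass is conserved, every solution satisfies
\begin{equation}\label{eq:apriori}
|p(t)|\le m(t):=\left(|\bar p|+1+C_AM\right)e^{\int_0^tC_\phi}-1-C_AM\,,\qquad|\dot p(t)|\le\dot m(t)\,.
\end{equation}
Let $\Pi$ be the set of paths $\pi\colon I\to\RR^{N_p}$ with $\pi(0)=\bar p$ and $|\pi(t)-\pi(s)|\le m(t)-m(s)$ for $s\le t$. It is a nonempty, convex and compact subset of $\C0(I;\RR^{N_p})$.

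By~\hyp{f}, the fluxes $f(t,x,u,\pi(t))$ with $\pi\in\Pi$ lie in a single class $\mathcal F_L$. By~\hyp{f.1} and dominated convergence, they depend continuously on $\pi$. By Lemma~\ref{lem:pde}, so do the corresponding Kru\v zkov solutions $\rho_\pi$ with datum $\bar\rho$. Hence
\[
(\mathcal T\pi)(t)=\bar p+\int_0^t\phi\left(s,\pi(s),(A\rho_\pi(s))(\pi(s))\right)\d s
\]
defines a continuous map. It sends $\Pi$ into itself, because $|\pi|\le m$ and $\dot m=C_\phi\,(1+C_AM+m)$. Schauder's theorem gives a fixed point $p$, and $(\rho_p,p)$ solves~\eqref{eq:P}.

Let now $(\rho_n,p_n)$ be solutions with converging data. By~\eqref{eq:apriori} and the Ascoli--Arzel\`a theorem, a subsequence of $p_n$ converges uniformly to some $p$. Along it, by Lemma~\ref{lem:pde}, $\rho_n$ converges in $\C0(I;\U)$ to the Kru\v zkov solution with flux $f(t,x,u,p(t))$. The integral form of the ordinary differential equation passes to the limit.
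\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
Existence is given by Theorem~\ref{thm:ex}, and uniqueness follows from~\eqref{eq:stab}. The argument below remains valid if $\Delta$ is replaced by a larger number, so we may assume $\Delta>0$. The case $\Delta=0$ is then obtained in the limit, thanks to~\hyp{O$_k$}. Set
\begin{gather*}
P=|p_1-p_2|\,,\qquad D=\norm{\rho_1-\rho_2}_{\L1}\,,\qquad E=\norm{A_1(\rho_1-\rho_2)}_{\L\infty}\,,\\
\mu=1+C_f+C_\phi\,,\qquad\Lambda=\int_0^T\mu\d s\,,\qquad(Jw)(t)=\int_0^t\mu\,w\d s\,,\qquad X=\Delta+JP\,.
\end{gather*}

\noindent\textbf{1.~The Continuum.}
Apply~\eqref{eq:L1} with $F=f_1(t,x,u,p_1(t))$ and $G=f_2(t,x,u,p_2(t))$. Adding and subtracting $f_1(t,x,u,p_2(t))$, and using~\hyp{f.3} and~\hyp{f$_\omega$}, we get
\[
\int_0^t\delta(s)\d s\le\Delta+L\,(JP)(t)\,,\qquad\int_0^td(s)\d s\le\Delta+J[\omega(P)](t)\,.
\]
Jensen's inequality for $P\,\one_{[0,t]}$ and the probability measure $\mu\d s/\Lambda$ gives $J[\omega(P)]\le\Lambda\,\omega(JP/\Lambda)$. Since $\Delta\le X\le\omega(X)$, it follows that
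\begin{equation}\label{eq:D}
D\le C\,\omega(X)\,.
\end{equation}

\noindent\textbf{2.~The Individuals.}
We have $|(A_1\rho_1)(p_1)-(A_2\rho_2)(p_2)|\le E+C_AM\,P+M\Delta_0$. By~\hyp{$\boldsymbol\phi$},
\begin{equation}\label{eq:PE}
P\le C\left(\Delta_0+JP+JE\right).
\end{equation}
If $k=2$, we simply use $E\le C_AD$. If $k=3$, we test the two conservation laws with the kernel $a(p,\cdot)$ of $A_1$, for a fixed $p$. By~\hyp{f.2} and~\hyp{f.3},
\[
|f_1(t,x,\rho_1,p_1)-f_2(t,x,\rho_2,p_2)|\le L\,|\rho_1-\rho_2|+\left(L\,P+\norm{\partial_\rho(f_1-f_2)(t)}_{\L\infty}\right)\rho_2\,.
\]
Therefore~\hyp{A$_{\rm Lip}$} gives $E\le C\,(\Delta+JD+JP)$. Insert these bounds on $E$ in~\eqref{eq:PE}, and use~\eqref{eq:D} and $J^2P\le\Lambda\,JP$. In both cases, $P\le C\,(\Delta+JP+J^{k-1}[\omega(X)])$. The last term is nondecreasing in time, so Gr\"onwall's lemma yields
\begin{equation}\label{eq:Pfin}
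P\le C\left(\Delta+J^{k-1}[\omega(X)]\right).
\end{equation}

\noindent\textbf{3.~Conclusion.}
By~\eqref{eq:Pfin}, $X\le C_1\Delta+C_1J^k[\omega(X)]$ for a constant $C_1\ge1$. In the variable $\tau=C_1^{1/k}\int_0^t\mu\d s$, this is the assumption of Lemma~\ref{lem:osg} with $a=C_1\Delta$. Since $\omega(h)\ge h$, we have $\Phi_k(C_1\Delta)\le\Phi_k(\Delta)+\log C_1$. Thus $\Phi_k(X(T))\le\Phi_k(\Delta)+C$. As $X$ is nondecreasing, \eqref{eq:D} and~\eqref{eq:Pfin} give $D+P\le C\,\omega(X(T))$, and~\eqref{eq:stab} follows.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:1D}}
Keep the notation above, with $\mu=1+C_\phi$. Inequality~\eqref{eq:PE} still holds. An integration by parts and~\hyp{A$_{\rm BV}$} give $E\le C_A\norm{\rho_1-\rho_2}_\flat$. By~\eqref{eq:flat},
\[
\norm{(\rho_1-\rho_2)(t)}_\flat\le\norm{\bar\rho_1-\bar\rho_2}_\flat+2\int_0^t\left(LR\,P(s)+\norm{(f_1-f_2)(s)}_{\L\infty(\RR\times[0,R]\times K)}\right)\d s\,.
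\]
Gr\"onwall's lemma now gives the stated estimate, and hence uniqueness. Existence and continuous dependence follow from Theorem~\ref{thm:ex}.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor}}
(a) By Theorem~\ref{thm:ex}, the diameter of the set of solutions is an upper semicontinuous function of the datum. Its zero set is therefore a $G_\delta$. By Theorem~\ref{thm:main}, it contains the dense set $(\U\cap\BV)\times\RR^{N_p}$.

(b) The bounds~\eqref{eq:tail} and~\eqref{eq:apriori} use only the property $|f|\le L\rho$ of the flux. So the densities stay supported in a ball $B$, determined by $M$, $T$, $L$ and the given compact set. Take $\chi\in\Cc\infty(\RR^N;[0,1])$ equal to $1$ near $B$. The flux $\chi f$ satisfies~\hyp{f} and~\hyp{f$_\omega$}, and its solutions are also supported in $B$. The entropy inequalities for $f$ and $\chi f$ coincide near $B$, and both hold outside $B$, where $\rho=0$. Hence the two problems have the same solutions. When two fluxes are multiplied by the same $\chi$, the quantity $\Delta$ increases at most by a factor depending on $\chi$ and $M$.
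\end{proofof}

\subsection{The Counterexamples}

Throughout, $\omega$ violates~\hyp{O$_k$}. The numbers $\lambda_i=2^i\omega(2^{-i})$, $i\ge0$, are nondecreasing and at least $1$. Comparison with the integral defining $\Phi_k$ gives $\sum_i\lambda_i^{-1/k}<+\infty$. Define
\[
\nu_0=1\,,\qquad\nu_{i+1}=\min\left\{\lambda_{i+1},\tfrac32\,\nu_i\right\}.
\]
This sequence is nondecreasing, and $\nu_{i+1}^{-1/k}\le\lambda_{i+1}^{-1/k}+(2/3)^{1/k}\nu_i^{-1/k}$. Therefore
\begin{equation}\label{eq:nu}
\sum_{i}\nu_i^{-1/k}<+\infty\,,\qquad\sum_{j\ge i}2^{-j}\nu_j\le4\cdot2^{-i}\nu_i\le4\,\omega(2^{-i})\,.
\end{equation}
Set $s_i=2^{-i-3}$. Each example will be reduced to the scalar equation in the next lemma.

\begin{lemma}\label{lem:ode}
Let $\Gamma_n\in\C0(\RR^+;[0,1])$ converge uniformly to $\Gamma$, with $\Gamma_n(0)=0$. Assume that, for a $c>0$,
\begin{equation}\label{eq:low}
\Gamma_n(s)\ge c\,\nu_i\,s\qquad\mbox{whenever } i\le n\mbox{ and }s\le s_i\,.
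\end{equation}
Let $X_n$ be a solution on $[0,1]$ to $X_n^{(k)}=\Gamma_n(X_n)$ with $X_n(0)=0$, $\dot X_n(0)=\sqrt{s_n}$ and, if $k=3$, $\ddot X_n(0)=0$. Then a subsequence of $X_n$ converges in $\C k([0,1])$ to a solution of
\begin{equation}\label{eq:ode}
X^{(k)}=\Gamma(X)\,,\qquad X(0)=\dots=X^{(k-1)}(0)=0
\end{equation}
that is positive for $t>0$. In particular, \eqref{eq:ode} has uncountably many solutions on $[0,1]$. All these functions are nondecreasing and, if $k=3$, their derivatives are at most $1$.
\end{lemma}

\begin{proof}
The $X_n$ exist by Peano's theorem. Their derivatives up to order $k$ are nonnegative and uniformly bounded, and $\dot X_n\le\sqrt{s_n}+1/2\le1$ if $k=3$. By the Ascoli--Arzel\`a theorem and the equation, a subsequence converges in $\C k$ to a solution $X$ of~\eqref{eq:ode}.

Let $\tau_i=(k!/(c\,\nu_i))^{1/k}$. If $i<n$, $X_n(t)\ge s_{i+1}$ and $t+\tau_i\le1$, then $X_n(t+\tau_i)\ge s_i$. Otherwise $X_n$ would stay in $\left[s_{i+1},s_i\right[$ on $[t,t+\tau_i]$, while Taylor's formula and~\eqref{eq:low} would give
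\[
X_n(t+\tau_i)\ge s_{i+1}+c\,\nu_i\,s_{i+1}\,\tau_i^k/k!=s_i\,.
\]
Since $X_n(\sqrt{s_n})\ge s_n$, we get $X_n(t)\ge s_i$ for $i\le n$ and $t\ge\sqrt{s_n}+\sum_{j\ge i}\tau_j$. The series converges by~\eqref{eq:nu}, so $X(t)>0$ for all $t>0$. Finally, since $\Gamma(0)=0$, the functions $t\mapsto X((t-\tau)^+)$, $\tau\in[0,1]$, are distinct solutions to~\eqref{eq:ode}.
\end{proof}

The examples are built from entropy solutions to
\begin{equation}\label{eq:burg}
\partial_su+\partial_{x_1}g(u)=0\,.
\end{equation}
If $X$ is $\C1$ and nondecreasing with $X(0)=0$, then $u(X(t),x_1)$ is an entropy solution with flux $\dot X(t)\,g(u)$. Indeed, the entropy inequalities for~\eqref{eq:burg} say that, for each test function $\psi(x_1)\ge0$, the map $s\mapsto\int|u(s)-\kappa|\,\psi-\int_0^s\!\int\sgn(u-\kappa)(g(u)-g(\kappa))\,\psi'$ is nonincreasing. It remains so after composition with $X$.

\begin{proofof}{propositions~\ref{prop:1} and~\ref{prop:2}}
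Take $k=2$ for the former and $k=3$ for the latter.

\smallskip\noindent\textbf{1.~The Lanes.}
Let $l_1\ge l_2\ge\dots$ take values in $\{2^{-i-2}\colon i\ge0\}$ and have, for each $i$, exactly $\lfloor\nu_i\rfloor$ terms greater than or equal to $2^{-i-2}$. By~\eqref{eq:nu},
\begin{equation}\label{eq:len}
\sum_j\min\{l_j,2^{-i-2}\}\le\sum_{j\ge i}2^{-j-2}\nu_j\le2^{-i}\nu_i\le\omega(2^{-i})\,.
\end{equation}
In particular, $\sum_jl_j\le\nu_0=1$. Put $y_j=2(l_1+\dots+l_{j-1})+l_j$ and $S=\bigcup_j[y_j-l_j,y_j]\subset[0,2]$. Thus each interval of $S$ is followed by a gap of the same length. Since $\norm{\one_S(\cdot+h)-\one_S}_{\L1}\le2\sum_j\min\{l_j,|h|\}$, inequality~\eqref{eq:len} shows that the data in~\eqref{eq:ex1} and~\eqref{eq:ex2} belong to $\B$.

Let $S_n$ be the union of the first $\lfloor\nu_n\rfloor$ intervals. Let $\bar\rho_n\in\BV$ be the datum obtained by replacing $S$ with $S_n$; the operator $A$ is left unchanged. Call $u$ and $u_n$ the entropy solutions to~\eqref{eq:burg} with data $\one_S$ and $\one_{S_n}$. Define
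\[
\Gamma(s)=\int_{\RR\setminus S}u(s,x_1)\d x_1\quad\mbox{if }k=2\,,\qquad
\Gamma(s)=\int_\RR g\left(u(s,x_1)\right)\d x_1\quad\mbox{if }k=3\,,
\]
and define $\Gamma_n$ by the same formulas with $u_n$ in place of $u$. These functions are continuous, take values in $[0,1]$ and vanish at $0$. By the $\L1$ contraction, $|\Gamma_n-\Gamma|$ is at most the measure of $S\setminus S_n$, which tends to $0$.

Let $i\le n$, $0<s\le s_i$ and $j\le\lfloor\nu_i\rfloor$, so that $l_j\ge2s$. Since $|g'|\le1$, by~\hyp{K2} the solution $u_n$ coincides near $y_j$ with a centered rarefaction:
\[
u_n(s,x_1)=\frac12\Big(1-\frac{x_1-y_j}s\Big)\qquad\mbox{for }|x_1-y_j|<s\,.
\]
These intervals are disjoint. Each contributes $s/4$ to $\Gamma_n(s)$ if $k=2$, and $s/3$ if $k=3$. So~\eqref{eq:low} holds with $c=1/8$, and Lemma~\ref{lem:ode} applies.

\smallskip\noindent\textbf{2.~Reduction to the Scalar Equation.}
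Let $X$ be any of the solutions to~\eqref{eq:ode} given by Lemma~\ref{lem:ode}. For $k=2$, set
\[
p=\dot X\,,\qquad\rho(t,x)=u(X(t),x_1)\,\one_{[0,1]^{N-1}}(x_2,\dots,x_N)\,.
\]
Then $\rho$ is the Kru\v zkov solution driven by $p$, and $\dot p=\Gamma(X)=A\rho$. So $(\rho,p)$ solves~\eqref{eq:P}--\eqref{eq:ex1}.

For $k=3$, set $p=\dot Xe_1$ and let $\rho$ be the Kru\v zkov solution with flux $g(\rho)\,(\dot X(t)\,e_1+e_2)$ and datum $\bar\rho$. The propagation speed is at most $2$. The function $u(X(t),x_1)\,\one_{[0,1]^{N-2}}(x_3,\dots,x_N)$ does not depend on $x_2$, so it is a bounded entropy solution to the same equation. Its datum agrees with $\bar\rho$ for $|x_2|\le3$. By~\hyp{K2}, it equals $\rho$ for $|x_2|<1$ and $t\le1$. Moreover, $\rho(t)$ is supported in $[-5,5]^N$ and $|p|\le1$, so that
\[
r(t):=(\rho(t)*\eta)(p(t))=\int\rho(t,x)\,\sigma(x_2)\d x\,.
\]
As $\sigma$ is odd, $r(0)=0$. Since $\sigma'$ is supported in $[-1,1]$ and has integral $1$, the weak formulation gives
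\[
\dot r(t)=\int g\left(\rho(t,x)\right)\sigma'(x_2)\d x=\Gamma\left(X(t)\right)=X^{(3)}(t)\,.
\]
Hence $r=\ddot X$ and $\dot p=r\,e_1$. So $(\rho,p)$ solves~\eqref{eq:P}--\eqref{eq:ex2}.

In both cases, different functions $X$ give different solutions with datum $(\bar\rho,0)$.

\smallskip\noindent\textbf{3.~No Continuous Extension.}
Step~2 applies equally to $\bar\rho_n$, $u_n$ and $\Gamma_n$, with $X$ replaced by $0$ or by $X_n$. We obtain two sequences of solutions with $\BV$ data, each unique by Theorem~\ref{thm:main}, and both sequences of data converge to $(\bar\rho,0)$. Along the first, $p\equiv0$. Along the second, $|p|=\dot X_n$ has a subsequence converging uniformly to a nonzero function.
\end{proofof}

For the last example, we need a lower bound on $\int g(u)$ that applies to an arbitrary set of lanes.

\begin{lemma}\label{lem:mix}
Let $u$ be the entropy solution to~\eqref{eq:burg} with a compactly supported datum $\bar u$ valued in $[0,1]$. If $m$ is a positive integer and $0<s\le1/m$, then
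\[
\int_\RR g\left(u(s,x)\right)\d x\ge\frac{m\,s}{14}\left|\int_0^{2\pi}\bar u(x)\sin(mx)\d x\right|.
\]
\end{lemma}

\begin{proof}
Call $\mathcal G(s)$ the left hand side. It is nondecreasing in $s$, because $\int u$ is constant and $\int u^2$ is nonincreasing. Let $\psi(x)=\sin(mx)\,\one_{[0,2\pi]}(x)$, a Lipschitz function. The weak formulation gives $\left|\int(u(s)-\bar u)\,\psi\right|\le m\,s\,\mathcal G(s)\le\mathcal G(s)$.

Let $\Theta(u)=3u^2-2u^3$, so that $\Theta'=6g$ and $|u-\Theta(u)|=g(u)\,|1-2u|\le g(u)$. Oleinik's inequality~\cite{Ol} states that $\partial_xu(s)\ge-1/(2s)$. Hence the negative variation of $\Theta(u(s))$ is at most $3\,\mathcal G(s)/s$. This function has compact support, so its total variation is at most $6\,\mathcal G(s)/s$. The primitive of $\psi$ is bounded by $2/m$, and an integration by parts gives $\left|\int\Theta(u(s))\,\psi\right|\le12\,\mathcal G(s)/(ms)$. Altogether,
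\[
\Big|\int\bar u\,\psi\Big|\le2\,\mathcal G(s)+\frac{12\,\mathcal G(s)}{ms}\le\frac{14\,\mathcal G(s)}{ms}\,.
\]
\end{proof}

\begin{proofof}{Proposition~\ref{prop:3}}
Here $k=3$, and we write $x'=(x_3,\dots,x_N)$.

\smallskip\noindent\textbf{1.~The Datum.}
By~\eqref{eq:nu}, $\nu_i\to+\infty$. Let $i_0=0$, and let $i_{n+1}$ be the first index $i$ with $\nu_i\ge2\nu_{i_n}$. Define
\[
\gamma(x_1)=\frac14\sum_{n\ge0}2^{-i_n}\nu_{i_n}\sin(2^{i_n}x_1)\ \mbox{ on }[0,2\pi]\,,\qquad
\gamma(x_1)=-\mathrm{dist}\left(x_1,[0,2\pi]\right)\ \mbox{ elsewhere.}
\]
By~\eqref{eq:nu}, $\gamma$ is continuous and $|\gamma|\le1$ on $[0,2\pi]$. For two points of $[0,2\pi]$ at distance at most $2^{-i}$, the values of $\gamma$ differ by at most
\[
\frac14\,2^{-i}\sum_{i_n\le i}\nu_{i_n}+\frac12\sum_{j>i}2^{-j}\nu_j\le2\cdot2^{-i}\nu_i\le2\,\omega(2^{-i})\,.
\]
Take $\zeta\in\Cc\infty(\RR^{N-1};[0,1])$ equal to $1$ on $[-10,10]^{N-1}$, and set
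\[
\bar w(x)=\min\left\{1,\left(\tfrac12+\gamma(x_1)-x_3\right)^+\right\},\qquad\bar\rho(x)=\zeta(x_2,x')\,\bar w(x)\,.
\]
Then $\bar\rho$ has compact support, and its pointwise modulus of continuity is bounded by a multiple of $\omega$. In particular, $\bar\rho\in\B$.

\smallskip\noindent\textbf{2.~The Scalar Equation.}
For $y\in\RR$, let $u_y$ be the entropy solution to~\eqref{eq:burg} with datum $\one_{\{\gamma>y\}}$. Take an even $\chi\in\Cc\infty(\left]-2,2\right[^{N-2};[0,1])$ equal to $1$ on $[-1,1]^{N-2}$, and define
\[
\Gamma(s)=c_0\iint g\left(u_{x_3}(s,x_1)\right)\chi(x')\d x_1\d x'\,.
\]
The mass of $u_y$ is at most $2\pi+4$ for $y\ge-2$. Hence $\Gamma$ is continuous and bounded, and we fix $c_0>0$ so that $\Gamma\le1$. Clearly $\Gamma(0)=0$.

Let $0<s\le s_i$, and choose $n$ with $i_n\le i<i_{n+1}$, so that $\nu_{i_n}\ge\nu_i/2$. Apply Lemma~\ref{lem:mix} to $u_y$ with $m=2^{i_n}$, and integrate over $y\in[-1,1]$. Since $\int_{-1}^1\one_{\{\gamma>y\}}\d y=\gamma+1$ on $[0,2\pi]$, we get
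\[
\Gamma(s)\ge c_0\,\frac{m\,s}{14}\left|\int_0^{2\pi}\gamma(x_1)\sin(mx_1)\d x_1\right|=\frac{c_0\pi}{56}\,\nu_{i_n}\,s\ge\frac{c_0\pi}{112}\,\nu_i\,s\,.
\]
By Lemma~\ref{lem:ode} with $\Gamma_n=\Gamma$, problem~\eqref{eq:ode} has uncountably many solutions $X$.

\smallskip\noindent\textbf{3.~The Solutions.}
For such an $X$, set $p=0$ on $[0,2]$ and $p(t)=\dot X(t-2)\,e_1$ on $[2,3]$. Consider the flux in~\eqref{eq:ex3} evaluated along $p$. The bounded entropy solution $w$ with datum $\bar w$ is explicit. While $B(t)=\int_0^tb$ is less than $1/2$, it is
\[
w(t,x)=\min\left\{1,\Big(\frac12+\frac{\gamma(x_1)-x_3}{1-2B(t)}\Big)^+\right\},
\]
which for each $x_1$ is a locally Lipschitz solution to $\partial_tw-b(t)\,\partial_{x_3}g(w)=0$. Once $B$ reaches $1/2$, the coefficient $b$ vanishes, and $w=\one_{\{x_3<\gamma(x_1)\}}$ up to time $2$. On $[2,3]$, $w(t,x)=u_{x_3}(X(t-2),x_1)$.

Let $\rho$ be the Kru\v zkov solution with the same flux and with datum $\bar\rho$. The propagation speed is at most $2$. By~\hyp{K2}, $\rho=w$ for $t\le3$ and $(x_2,x')\in[-2,2]^{N-1}$, and $\rho(t)$ is supported in a ball $B(0,r_*)$ independent of $X$. Choose $\eta\in\Cc\infty$ with $\eta(z)=-\sigma(z_2)\,\chi(z')$ on $B(0,r_*+1)$. Then
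\[
r(t):=(\rho(t)*\eta)(p(t))=\int\rho(t,x)\,\sigma(x_2)\,\chi(x')\d x\,.
\]
Set $r_0=r(1)$, which does not depend on $X$. For $t\ge1$ the flux has no component along $x'$, so $\dot r=\int g(w)\,\sigma'(x_2)\,\chi(x')\d x$. This vanishes on $[1,2]$ and equals $\Gamma(X(t-2))/c_0$ on $[2,3]$. Hence $c_0\,\tilde b(t)\,(r(t)-r_0)$ vanishes on $[0,2]$ and equals $\ddot X(t-2)$ on $[2,3]$. So $(\rho,p)$ solves~\eqref{eq:P}--\eqref{eq:ex3}, and different functions $X$ give different solutions.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:sharp}}
The fluxes in~\eqref{eq:ex1}, \eqref{eq:ex2} and~\eqref{eq:ex3} are smooth, do not depend on $x$, and vanish for $\rho=0$ and $\rho=1$. So they satisfy~\hyp{f} and~\hyp{f$_\omega$}. Conditions~\hyp{A} and~\hyp{$\boldsymbol\phi$} are immediate. The three cases are then propositions~\ref{prop:1}, \ref{prop:2} and~\ref{prop:3}.
\end{proofof}

\end{document}
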